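\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}

\renewcommand{\d}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title[$(\infty,n)$-categories as simplicial sets]{Thinness is intrinsic: $(\infty,n)$-categories as simplicial sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $(\infty,n)$-category can be modelled by a simplicial set together with a class of thin simplices. We prove that this class is redundant for every~$n$: a simplicial set has at most one saturated $n$-trivial complicial stratification, and the thin simplices can be recovered from explicit universal properties. Uniqueness persists in infinite dimensions when coinductive equivalences are thin, and it fails there under saturation alone. As a consequence, the Street nerve identifies the $\infty$-category of $(\infty,n)$-categories with a replete subcategory of simplicial spaces.
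\end{abstract}

\maketitle

\section{Introduction} \label{S1}

Street's orientals $\Or_0,\Or_1,\ldots$ assign to each strict $\omega$-category~$C$ a simplicial set~$NC$, whose $m$-simplices are the morphisms $\Or_m\to C$ \cite{Str1}. To recover~$C$, one adds structure to~$NC$. Verity~\cite{V1} proved that it is enough to add a class of \emph{thin} simplices. Steiner~\cite{Ste1} set out to replace this class by operations and equations, and completed that programme in \cite{Ste2,Ste3}.

Thin simplices also serve to define weak higher categories \cite{Str1,V2}. By a theorem of Loubaton~\cite{Lo2}, the saturated $n$-trivial complicial sets of \cite{R,OR} are a model for $(\infty,n)$-categories. Here too one can trade the thin simplices for additional operators, by working with presheaves on the whole category of orientals~\cite{GH}. Street~\cite{Str2} proposed something more economical, namely that a weak higher category should be a simplicial set with properties and with no additional structure. This is familiar in low dimensions. For $n=0$ one has Kan complexes, for $n=1$ one has quasi-categories~\cite{J}, and for $n=2$ the thin triangles can be recognised by a horn-filling property, as in the work of Duskin~\cite{D} and Lurie~\cite{Lu}. We know of no corresponding result for $n\geq 3$.

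We prove that the thin simplices are determined by the simplicial set for all~$n$. More precisely, if every coinductive equivalence in a complicial set is thin, then its stratification contains every other complicial stratification of the same simplicial set (Theorem~\ref{T6.2}). The hypothesis holds for saturated $n$-trivial complicial sets, and for these we give an explicit definition of thinness in terms of faces and degeneracies (Theorem~\ref{T7.3}). There is also a homotopy invariant form of the result: the functor sending an $(\infty,n)$-category~$C$ to the simplicial space $\Map(\Or_\bullet,C)$ is the inclusion of a subcategory containing all equivalences between its objects (Theorem~\ref{T8.2}). One cannot expect this subcategory to be full, because arbitrary simplicial maps play the part of normal oplax functors.

The difficulty for $n\geq 3$ is a circularity. Whether a horn must have a filler depends on the thin simplices of lower dimension, while the invertibility of a filler depends on those of higher dimension. We break the circle by using horns in which all the faces required to be thin are degenerate. Such horns are admissible for every stratification, and they suffice for comparing two fillers of any other horn.

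Several ingredients are adapted from earlier work. Our composites are weak forms of special cases of the wedges of~\cite{Ste1}. The folding of a simplex into a globe has strict precedents in \cite{ABS,V1,Ste2}. Coinductive equivalences are defined as in~\cite{LMW}, and universal simplices are modelled on the universal cells of Baez and Dolan~\cite{BD}.

The sections are arranged in the following way. Section~\ref{S2} fixes the definitions. Section~\ref{S3} introduces cells, composites and equivalences. In Section~\ref{S4} we show that a complicial stratification is generated by its thin horn fillers, and in Section~\ref{S5} we form quotient categories of cells. The main theorem is proved in Section~\ref{S6}, and the explicit description of thinness in Section~\ref{S7}. These proofs use only the definitions. Section~\ref{S8} combines them with known theorems to obtain the consequences for nerves.

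\section{Complicial sets} \label{S2}

We recall the definitions from \cite{V2,R}; our complicial sets are the weak complicial sets of~\cite{V2}. Face and degeneracy operations are written $\d_i$ and~$\e_i$. If $x$~is an $m$-simplex and $S$~is a non-empty subset of $[m]=\{0,\ldots,m\}$, then $x|S$ is the face spanned by~$S$; it is \emph{proper} if $S\neq[m]$. A \emph{horn} of dimension $m\geq 1$ and index~$k$ in~$X$ is a map $\Lambda^m_k\to X$. The index is \emph{inner} if $0<k<m$. A \emph{trivial fibration} of simplicial sets is a map with the right lifting property for all monomorphisms.

\begin{definition} \label{D2.1}
A \emph{stratification} of a simplicial set~$X$ is a set~$t$ of simplices of positive dimension, called \emph{thin}, which includes the degenerate simplices. A simplicial map is \emph{stratified} if it preserves thinness.

Let $m\geq 1$ and $0\leq k\leq m$, and put $K=\{k-1,k,k+1\}\cap[m]$. An $m$-simplex~$x$ is \emph{$k$-complicial}, or \emph{complicial at the vertex~$k$}, if $x|S$ is thin whenever $K\subseteq S$. A horn of dimension~$m$ and index~$k$ is \emph{admissible} if this condition holds whenever $K\subseteq S\neq[m]$. The stratification is \emph{complicial} if it satisfies the following axioms.

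(C1) Every admissible horn has a thin filler.

(C2) If $x$~is $k$-complicial and of dimension at least~$2$, and if those of $\d_{k-1}x$ and $\d_{k+1}x$ which exist are thin, then $\d_k x$ is thin.
\end{definition}

\begin{definition} \label{D2.2}
A stratification is \emph{$n$-trivial} if all simplices of dimension greater than~$n$ are thin. It is \emph{saturated} if the following holds for every simplex~$z$ and every set $B=\{a,a+1,a+2,a+3\}$ of four consecutive vertices of~$z$: if $z|S$ is thin whenever $S\cap B$ is $\{a,a+2\}$, is $\{a+1,a+3\}$, or has at least three elements, then $z|S$ is thin whenever $S\cap B$ has at least two elements.
\end{definition}

Thus saturation is the usual extension property for the maps
$$\Delta[p]\star\Delta[3]_{\mathrm{eq}}\star\Delta[q]\to\Delta[p]\star\Delta[3]^\sharp\star\Delta[q]\quad(p,q\geq -1).$$

We note two immediate facts. If $x$~is complicial at a vertex, then so is every face containing that vertex and its neighbours. Also, a $0$-complicial simplex is $1$-complicial.

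A simplex~$z$ of dimension at least~$2$ which is both $k$-complicial and $(k+1)$-complicial will be called a \emph{link} of index~$k$ between $\d_k z$ and $\d_{k+1}z$.

\begin{proposition} \label{P2.3}
If there is a link between $x$ and~$y$, then $x$~is thin if and only if $y$~is thin.
\end{proposition}

\begin{proof}
Let $z$ be a link of index~$k$. If $\d_{k-1}z$ exists then it is thin, because $z$~is $(k+1)$-complicial. If $\d_{k+2}z$ exists then it is thin, because $z$~is $k$-complicial. Now apply (C2) at~$k$ and at $k+1$.
\end{proof}

\section{Cells and composites} \label{S3}

Throughout this section $X$~is a simplicial set with a complicial stratification. We construct auxiliary simplicial sets by replacing one vertex of a simplex with a block of vertices. As simplicial sets, they do not depend on the stratification.

\begin{definition} \label{D3.1}
Let $b\colon\d\Delta^m\to X$ be a map, with $m\geq 0$, and let $0\leq a\leq m$. For $p\geq 0$ let $\pi\colon\Delta^{m+p}\to\Delta^m$ be the degeneracy collapsing the \emph{block} $\{a,\ldots,a+p\}$ to~$a$. The \emph{cell set} $X(b,a)$ is the simplicial set whose $p$-simplices are the $(m+p)$-simplices of~$X$ agreeing with $b\pi$ on $\pi^{-1}(\d\Delta^m)$. Its $i$th face and degeneracy operations are $\d_{a+i}$ and~$\e_{a+i}$. For $p>0$, a $p$-simplex of $X(b,a)$ is thin if it is thin in~$X$. An edge of a cell set is called a \emph{cell}.
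\end{definition}

The vertices of $X(b,a)$ are the $m$-simplices with boundary~$b$. For $m=0$ the cell set is $X$~itself. We write $1_r$ for the degenerate edge on a vertex~$r$.

\begin{proposition} \label{P3.2}
A simplex of positive dimension in $X(b,a)$ is $i$-complicial if and only if it is $(a+i)$-complicial in~$X$. The stratification of $X(b,a)$ is complicial.
\end{proposition}

\begin{proof}
Let $z$ be a $p$-simplex of $X(b,a)$ with $p>0$, and consider a face of~$z$ in~$X$ containing $a+i$ and its neighbours. It contains at least two vertices of the block. If it omits a vertex outside the block, it is therefore degenerate. The remaining faces of this kind are exactly the faces of~$z$ in $X(b,a)$ containing $i$ and its neighbours. This proves the first statement.

In the same way, an admissible horn of index~$i$ in $X(b,a)$ combines with $b\pi$ to give an admissible horn of index $a+i$ in~$X$. This horn is defined on all of $\pi^{-1}(\d\Delta^m)$, so its fillers belong to $X(b,a)$, and (C1) follows. Axiom~(C2) follows because $\d_j z$ is degenerate when $j$~is outside the block.
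\end{proof}

In particular, if $m\geq 1$ then a thin edge of $X(b,a)$ is a link in~$X$ between its two ends.

Given vertices $r,r'$ of a cell set $A=X(b,a)$, let $A(r,r')$ be the simplicial set whose $p$-simplices are the $(p+1)$-simplices of~$A$ with last vertex~$r'$ and with opposite face constant at~$r$. Its vertices are the edges $r\to r'$. It is again a cell set, namely $X(b',a)$, where $b'$~is the boundary in~$X$ prescribed for an edge $r\to r'$.

Next we carry out the same construction with a horn in place of a boundary.

\begin{notation} \label{N3.3}
Let $\lambda$ be a horn of dimension~$m$ and index $k\geq 1$, and let $b$ be the boundary of its missing face. We put $H_\lambda=X(b,k-1)$. We write $Y_\lambda$ for the simplicial set whose $p$-simplices are the $(m+p)$-simplices of~$X$ agreeing with $\lambda\pi$ on $\pi^{-1}(\Lambda^m_k)$, where $\pi$~collapses the block $\{k-1,\ldots,k-1+p\}$ to $k-1$.

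The vertices $k-1,\ldots,k+p$ of such a simplex~$z$ are called \emph{essential} and are relabelled $0,\ldots,p,*$. For a set~$T$ of essential vertices meeting the block, $z_T$~is the face obtained by deleting the essential vertices not in~$T$. It is a simplex of~$Y_\lambda$ if $*\in T$ and a simplex of~$H_\lambda$ otherwise. Deleting~$*$ gives a map $Y_\lambda\to H_\lambda$, whose fibre over a vertex~$r$ is the cell set
$$Y_\lambda(r)=X(\lambda\cup r,\,k-1).$$
\end{notation}

The vertices of~$Y_\lambda$ are the fillers~$x$ of~$\lambda$, and $x$~lies over $\d_k x$.

\begin{lemma} \label{L3.4}
Let $p\geq 1$ and let $v$ be one of $0,\ldots,p,*$; if $v=*$, assume that $\lambda$~is admissible. A $p$-simplex~$z$ of~$Y_\lambda$ is complicial in~$X$ at~$v$ if and only if $z_T$ is thin for every~$T$ containing $v$ and its essential neighbours. Axioms \textup{(C1)} and \textup{(C2)} can be applied at~$v$ as though the essential vertices were the only vertices.
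\end{lemma}

\begin{proof}
A face omitting an inessential vertex is prescribed by $\lambda\pi$. Suppose that such a face contains $v$ and its neighbours. If $v\neq *$, then it contains two vertices of the block and is degenerate. If $v=*$, then it is degenerate or is one of the faces of~$\lambda$ which are thin by admissibility. So only the faces~$z_T$ have to be checked, whether for a simplex or for a horn at~$v$. A horn at~$v$ contains all the prescribed faces, so its fillers lie in~$Y_\lambda$. Finally, deleting a single inessential vertex from~$z$ leaves a degenerate simplex, so these faces impose no condition in~(C2).
\end{proof}

\begin{definition} \label{D3.5}
Let $x,y$ be fillers of~$\lambda$ and let $u\colon\d_k y\to\d_k x$ be an edge of~$H_\lambda$. We call~$y$ a \emph{composite} of $x$ and~$u$, and we write $y\equiv x\cdot u$, if there is an edge~$z$ of~$Y_\lambda$, thin in~$X$, such that
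$$z_{1*}=x,\quad z_{0*}=y,\quad z_{01}=u.$$
Such a simplex~$z$ is called a \emph{witness}.
\end{definition}

As faces in~$X$, the simplices $x,y,u$ are $\d_{k-1}z,\d_k z,\d_{k+1}z$.

Composition of edges in a cell set $A=X(b,a)$ is a special case. Indeed, let $\lambda$ be the horn of index $a+1$ in $\e_a r''$, where $r''$~is a vertex of~$A$. Then $H_\lambda=A$ and $Y_\lambda(r)=A(r,r'')$, and the witnesses are the thin triangles of~$A$ with last vertex~$r''$. We write $uv$ for any composite of edges $v\colon r\to r'$ and $u\colon r'\to r''$.

\begin{proposition} \label{P3.6}
Let $x$ be a filler of a horn~$\lambda$ with index $k\geq 1$.

\textup{(1)} The horn of index~$k$ in an edge of~$Y_\lambda$ is admissible for every stratification of~$X$. A composite of $x$ and~$u$ exists for every edge~$u$ of~$H_\lambda$ ending at $\d_k x$, and $x\equiv x\cdot 1$.

\textup{(2)} If $y\equiv x\cdot u$ and $y'\equiv y\cdot v$, then $y'\equiv x\cdot(uv)$ for every composite~$uv$.

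\textup{(3)} If $y\equiv x\cdot u$ with $x$ and~$u$ thin, then $y$~is thin.

\textup{(4)} If $x$~is $k$-complicial, then every filler~$y$ of~$\lambda$ satisfies $y\equiv x\cdot u$ for some~$u$, and every witness for such a relation is $(k+1)$-complicial.
\end{proposition}

\begin{proof}
We use Lemma~\ref{L3.4}.

(1) The proper faces containing the essential vertices $0,1,*$ are degenerate. So the horn at the essential vertex~$1$ formed by $x$ and~$u$ is admissible, and a thin filler is a witness. The simplex $\e_{k-1}x$ witnesses $x\equiv x\cdot 1$.

(2) Take the three given witnesses as faces $z_{12*}$, $z_{01*}$ and~$z_{012}$. They form an admissible horn at~$1$. In a thin filler, $z_{02*}$ is thin by (C2), and it is the required witness.

(3) Apply (C2) to a witness at the essential vertex~$1$.

(4) The faces $z_{1*}=x$ and $z_{0*}=y$ form a horn at~$*$. It is admissible because $\lambda$~is admissible and $x$~is thin. Its thin fillers are exactly the witnesses in question.
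\end{proof}

We can now state the hypothesis of the main theorem.

\begin{definition} \label{D3.7}
A \emph{relation on~$X$} is a family~$\sim$ of binary relations, one on the vertices of each cell set $X(b,a)$. An edge $u\colon r\to r'$ of a cell set~$A$ is \emph{$\sim$-invertible} if there are an edge $v\colon r'\to r$ and composites such that
$$vu\sim 1_r\ \text{in }A(r,r),\qquad uv\sim 1_{r'}\ \text{in }A(r',r').$$
The relation is a \emph{bisimulation} if there is a $\sim$-invertible edge $r\to r'$ whenever $r\sim r'$. A cell is an \emph{equivalence} if it is $\sim$-invertible for some bisimulation~$\sim$. The stratification is \emph{complete} if every equivalence is thin.
\end{definition}

In other words, an equivalence is a cell with an inverse up to equivalences of the next dimension, this being understood coinductively. As with saturation, the block may occur at any position.

\begin{lemma} \label{L3.8}
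Suppose that the stratification is saturated. Let $u\colon r\to r'$ and $v\colon r'\to r$ be edges of a cell set~$A$ having thin composites $vu$ and~$uv$. Then $u$~is thin.
\end{lemma}

\begin{proof}
We construct a $3$-simplex~$z$ of~$A$ with edges $01$, $12$, $23$ equal to $u,v,u$. For the faces $012$ and $123$ take the witnesses for $vu$ and~$uv$, and for the face $013$ take a witness for a composite $(uv)u$. These form an admissible horn of index~$1$. Let $z$ be a thin filler; its remaining face is thin by (C2), and its edges $02$ and $13$ are thin by hypothesis. In~$X$, a face of~$z$ which contains two vertices of the block and omits a vertex outside the block is degenerate. Definition~\ref{D2.2} therefore applies with $B$ the block, and it shows that $u$~is thin.
\end{proof}

\begin{proposition} \label{P3.9}
A saturated $n$-trivial complicial stratification is complete.
\end{proposition}

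\begin{proof}
Let $\sim$ be a bisimulation. We prove that $\sim$-invertible cells~$u$ are thin, by downward induction on their dimension in~$X$. In dimensions above~$n$ there is nothing to prove. In general, take $v$ as in Definition~\ref{D3.7}. There is a $\sim$-invertible cell $vu\to 1$, of one dimension more than~$u$. By induction it is thin, so it is a link, and $vu$ is thin by Proposition~\ref{P2.3}. The same goes for~$uv$, and Lemma~\ref{L3.8} applies.
\end{proof}

\section{Folding} \label{S4}

A thin simplex need not be complicial at any vertex. In this section we show that it can nevertheless be joined by links to one that is.

Let $P_p$ be the nerve of the poset obtained from $[1]\times[p]$ by adjoining a greatest element~$*$. We write $j_0$ and~$j_1$ for $(0,j)$ and $(1,j)$, and we say that these elements have \emph{levels} $0$ and~$1$. A chain is \emph{special} if, for some~$j$, it contains $j_0$, $j_1$ and an element greater than~$j_1$. A map from a subcomplex of~$P_p$ to a complicial set is \emph{special} if it takes special chains to thin simplices. Let $P'_p$ be the subcomplex consisting of the chains which omit~$*$, or have no element of level~$0$, or omit both $j_0$ and~$j_1$ for some~$j$. We put
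\begin{align*}
 \xi_j&=(0_0,\ldots,(j-1)_0,j_1,\ldots,p_1,*)\quad(0\leq j\leq p+1),\\
 \zeta_j&=(0_0,\ldots,j_0,j_1,\ldots,p_1,*)\quad(0\leq j\leq p),
\end{align*}
so that $\d_j\zeta_j=\xi_j$ and $\d_{j+1}\zeta_j=\xi_{j+1}$. A special map on~$P_p$ takes $\zeta_j$ to a $(j+1)$-complicial simplex.

\begin{lemma} \label{L4.1}
A special map from~$P'_p$ to a complicial set extends to a special map on~$P_p$.
\end{lemma}

\begin{proof}
The chains outside~$P'_p$ are $\zeta_j$ and~$\xi_{j+1}$ for $0\leq j\leq p$, and of these only the $\zeta_j$ are special. We adjoin them in pairs, in increasing order of~$j$. At each stage the part of~$\zeta_j$ already present is its horn at~$j_1$. The faces containing $j_1$ and its neighbours are special, so the image of this horn is admissible, and we choose a thin filler.
\end{proof}

\begin{proposition} \label{P4.2}
Let $x$ be an $m$-simplex in a complicial set~$X$, with $m\geq 1$. Then $x$~is joined by a sequence of fewer than $m(m+1)/2$ links, all with index less than~$m$, to a simplex whose proper faces containing $0$ and~$1$ are all degenerate.
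\end{proposition}

\begin{proof}
We use induction on~$m$, for all complicial sets at once. For $m=1$ no links are needed. Let $m\geq 2$, and let $r$ and~$r'$ be the first and last vertices of~$x$.

For $0\leq p\leq m-1$ we construct special maps $c_p\colon P_p\to X$ with the following properties: $c_p\xi_0=x|[p+1]$; the part of level~$0$ is constant at~$r$; the edge $(0_0,0_1)$ has degenerate image; and every chain containing a triple $(j-1)_0,j_0,j_1$ has thin image. Begin with $c_0=\e_0(x|[1])$. Given~$c_{p-1}$, define $c_p$ on $\Delta^1\times\Delta^p$ by composing $c_{p-1}$ with the order-preserving map
$$p_0\mapsto(p-1)_0,\quad p_1\mapsto *,\quad j_i\mapsto j_i\ \ (j<p).$$
A special chain in $\Delta^1\times\Delta^p$ cannot contain~$p_0$, so it is carried to a special chain of~$P_{p-1}$. A chain containing $(j-1)_0,j_0,j_1$ becomes degenerate if $j=p$, and is carried to a chain of the same kind if $j<p$. Now put $c_p\xi_0=x|[p+1]$, and extend over~$P_p$ by applying Lemma~\ref{L4.1} to the faces of~$\Delta^p$ in order of dimension. Chains containing $j_0,j_1,*$ are special, so $c_p$ has all the stated properties.

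Take $p=m-1$. The simplex $c_p\zeta_j$ is $(j+1)$-complicial because $c_p$~is special. It is also $j$-complicial: for $j>0$ this is the condition on triples, and for $j=0$ each relevant face is special or is the edge $(0_0,0_1)$. We thus have $m$~links, with indices $0,\ldots,m-1$, joining $x$ to $y=c_p\xi_m$.

The simplex~$y$ is an $(m-1)$-simplex of $X(r,r')$, and we apply the inductive hypothesis to it there. By Proposition~\ref{P3.2}, links in $X(r,r')$ are links in~$X$ with the same index. Consider a proper face of the final simplex containing $0$ and~$1$. If it contains~$m$ then it is degenerate by the inductive hypothesis, and otherwise it is constant at~$r$.
\end{proof}

\begin{theorem} \label{T4.3}
Let $t$ be a complicial stratification of~$X$. Let $s$ be a stratification of~$X$ which satisfies \textup{(C2)}, contains the $t$-thin edges, and contains every simplex which is complicial for~$t$ at an inner vertex. Then $t\subseteq s$.
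\end{theorem}

\begin{proof}
A simplex which is complicial for~$t$ at an inner vertex is complicial for~$s$ at that vertex, as we see by applying the hypothesis to its faces. The same is true at the vertex~$0$, because the faces concerned are then thin edges or are complicial at the inner vertex~$1$.

Let $x\in t$ have dimension $m\geq 2$, and join it to a simplex~$y$ as in Proposition~\ref{P4.2}. The links have dimension $m+1$ and index less than~$m$, so they are also links for~$s$. By Proposition~\ref{P2.3}, $y\in t$. Hence $y$~is $1$-complicial for~$t$, and so $y\in s$. The proof of Proposition~\ref{P2.3} uses only (C2), so $x\in s$.
\end{proof}

\section{Congruences} \label{S5}

The proof of the main theorem requires calculations modulo a relation which is not yet known to be a bisimulation. Here we isolate the properties that make this possible. We fix a complicial stratification~$t$ of~$X$.

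\begin{definition} \label{D5.1}
A relation~$\approx$ on~$X$ is a \emph{$t$-congruence} if it is an equivalence relation on the vertices of each cell set, if it relates the two ends of every thin cell, and if it is preserved by every stratified map from one cell set to another.
\end{definition}

For the rest of the section, $\approx$~is a $t$-congruence.

\begin{lemma} \label{L5.2}
Let $A$ and~$B$ be cell sets, let $\alpha\colon Q\to A$ be a trivial fibration of simplicial sets, and let $\beta\colon Q\to B$ be a simplicial map. Suppose that $\beta z$ is thin whenever $z$~has positive dimension in~$Q$ and $\alpha z$ is thin. If $z,z'$ are vertices of~$Q$ with $\alpha z\approx\alpha z'$, then $\beta z\approx\beta z'$.
\end{lemma}

\begin{proof}
If $\alpha z\neq\alpha z'$, then $\alpha$~has a section~$\sigma$ passing through $z$ and~$z'$. The map $\beta\sigma$ is stratified, so it preserves~$\approx$. If $\alpha z=\alpha z'$, then the degenerate edge on this vertex lifts to an edge $z\to z'$, whose image under~$\beta$ is thin.
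\end{proof}

\begin{proposition} \label{P5.3}
Let $x$ be a filler of a horn~$\lambda$ with index $k\geq 1$, and put $r'=\d_k x$. Let $u,u'\colon r\to r'$ be edges of~$H_\lambda$, and let $y\equiv x\cdot u$ and $y'\equiv x\cdot u'$. If $u\approx u'$ in $H_\lambda(r,r')$, then $y\approx y'$ in $Y_\lambda(r)$. If $x$~is $k$-complicial, then the converse holds as well.
\end{proposition}

\begin{proof}
Let $Q_p$ be the set of $(p+1)$-simplices~$z$ of~$Y_\lambda$, with essential vertices labelled $0,\ldots,p,c,*$, such that $z_{c*}=x$, such that $z_{0\ldots p}$ is constant at~$r$, and such that $z_T$ is thin whenever $T$~properly contains $\{c,*\}$. Operating on $0,\ldots,p$ makes $Q$ a simplicial set, whose vertices are the witnesses for composites of~$x$ with edges $r\to r'$. Define
$$\alpha\colon Q\to H_\lambda(r,r'),\qquad\beta\colon Q\to Y_\lambda(r)$$
by deleting $*$ and~$c$ respectively.

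A lifting problem for~$\alpha$ against $\d\Delta^p\to\Delta^p$ amounts to a horn at~$c$. It is admissible by Lemma~\ref{L3.4}, and a thin filler solves the problem. So $\alpha$~is a trivial fibration. A simplex $z\in Q_p$ is complicial at~$c$, and for $p\geq 1$ its face omitting~$p$ is thin. By (C2), if $\alpha z$ is thin then so is $\beta z$. The first statement now follows from Lemma~\ref{L5.2}.

Suppose that $x$~is $k$-complicial. Then $\lambda$~is admissible and $z_{c*}$ is thin. A lifting problem for~$\beta$ therefore amounts to an admissible horn at~$*$, so $\beta$~is a trivial fibration. Each simplex~$z$ of~$Q$ is complicial at~$*$, so $\alpha z$ is thin whenever $\beta z$ is thin. Lemma~\ref{L5.2}, with the two maps interchanged, gives the converse.
\end{proof}

\begin{proposition} \label{P5.4}
For each cell set~$A$ there is a category~$hA$ whose objects are the vertices of~$A$, whose morphisms $r\to r'$ are the $\approx$-classes of vertices of $A(r,r')$, and whose composition is given by composites of edges. Thin edges are invertible in~$hA$, and a stratified map of cell sets $A\to B$ induces a functor $hA\to hB$.
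\end{proposition}

\begin{proof}
Let $v\colon r\to r'$ and $u\colon r'\to r''$ be edges. By Proposition~\ref{P5.3}, for fixed~$u$ the class of~$uv$ depends only on the class of~$v$.

Now fix~$v$. Let $Q_p$ be the set of special maps $z\colon P_p\to A$ which send $*$ to~$r''$ and which restrict on $\Delta^1\times\Delta^p$ to the projection onto~$\Delta^1$ followed by~$v$. Simplicial operators take special chains to special chains or to degenerate simplices, so $Q$~is a simplicial set. Its vertices are the witnesses for composites~$uv$. Define
$$\alpha\colon Q\to A(r',r''),\qquad\beta\colon Q\to A(r,r'')$$
by $\alpha z=z\xi_0$ and $\beta z=z\xi_{p+1}$. Every chain of dimension at least~$2$ in $\Delta^1\times\Delta^p$ has degenerate image, and Lemma~\ref{L4.1} shows that $\alpha$~is a trivial fibration. For $p\geq 1$ the face $\d_{j+2}z\zeta_j$ is thin, since it is the image of a special chain when $j<p$ and is degenerate when $j=p$. By (C2), if $z\xi_j$ is thin then so is $z\xi_{j+1}$. Hence Lemma~\ref{L5.2} applies, and the class of~$uv$ depends only on the class of~$u$.

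Composition is therefore well defined. It is associative by Proposition~\ref{P3.6}(2), and degenerate triangles give the unit laws. Filling $2$-dimensional horns of indices $0$ and~$2$ gives left and right inverses for a thin edge. A stratified map $f\colon A\to B$ preserves witnesses, and it induces stratified maps $A(r,r')\to B(fr,fr')$, which preserve~$\approx$. So it induces a functor.
\end{proof}

\section{Uniqueness} \label{S6}

We now consider two complicial stratifications of one simplicial set. The first step is to compare their thin fillers for a common horn.

\begin{proposition} \label{P6.1}
Let $t$ and~$t'$ be complicial stratifications of~$X$. Let $\lambda$ be a horn with index $k\geq 1$ which is admissible for both, let $x$ be a $t$-thin filler, and let $x'$ be a $t'$-thin filler. If $x'\equiv x\cdot u$ with respect to~$t$, then $u$~is an equivalence with respect to~$t$.
\end{proposition}

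\begin{proof}
Consider the relations~$\approx$ on~$X$ which are both $t$-congruences and $t'$-congruences and which satisfy
\begin{equation} \label{E6.1}
 \d_k x\approx\d_k x'\quad\text{in }H_\lambda
\end{equation}
for \emph{all} triples $(\lambda,x,x')$ as in the statement, of all dimensions and indices. The total relation is one of them, and they are closed under intersection. Let $\approx$ be the smallest. We will show in three steps that $u$~is $\approx$-invertible and that $\approx$~is a bisimulation for~$t$.

\emph{Step 1: composites for $t$ and for~$t'$ agree modulo~$\approx$.} Let $\mu$ be any horn with index $l\geq 1$, let $y$ be a filler, and let $v\colon r\to\d_l y$ be an edge of~$H_\mu$. Witnesses for a $t$-composite and a $t'$-composite of $y$ and~$v$ are thin fillers of the same horn~$\nu$ of index~$l$. By Proposition~\ref{P3.6}(1), $\nu$~is admissible for both stratifications. We have $H_\nu=Y_\mu(r)$, and the two composites are the $l$th faces of the witnesses. They are therefore related in $Y_\mu(r)$, by~\eqref{E6.1}. In particular, the categories~$hA$ of Proposition~\ref{P5.4} are the same for~$t$ as for~$t'$.

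\emph{Step 2: for all $\lambda,x,x',u$ as in the statement, $u$~is invertible in~$hH_\lambda$.} By Proposition~\ref{P3.6}(4) there is an edge~$v$ with $x\equiv x'\cdot v$ for~$t'$. Let $y$ be a $t$-composite of $x'$ and~$v$. Then $y\approx x$ by Step~1. With respect to~$t$ we have
$$y\equiv x\cdot(uv),\qquad x\equiv x\cdot 1,$$
and $x$~is $k$-complicial. Proposition~\ref{P5.3} gives $uv\approx 1$. Similarly, let $y'$ be a $t'$-composite of $x$ and~$u$. Then $y'\approx x'$, and with respect to~$t'$ we have
$$y'\equiv x'\cdot(vu),\qquad x'\equiv x'\cdot 1,$$
so that $vu\approx 1$.

\emph{Step 3: $\approx$~is a bisimulation for~$t$.} For vertices of a cell set~$A$, write $r\approx' r'$ if $r$ and~$r'$ are isomorphic in~$hA$. By Proposition~\ref{P5.4}, $\approx'$~is a $t$-congruence. Since $hA$ is the same for both stratifications, $\approx'$~is also a $t'$-congruence. It satisfies~\eqref{E6.1}, by Proposition~\ref{P3.6}(4) and Step~2. The minimality of~$\approx$ now shows that $r\approx r'$ implies $r\approx' r'$. An edge which is invertible in~$hA$ is $\approx$-invertible, so $\approx$~is a bisimulation.
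\end{proof}

This leads to the main theorem.

\begin{theorem} \label{T6.2}
Let $t$ be a complete complicial stratification of a simplicial set~$X$. Then every complicial stratification of~$X$ is contained in~$t$.

Consequently a simplicial set has at most one complete complicial stratification. In particular, it has at most one complicial stratification which is saturated and is $n$-trivial for some~$n$.
\end{theorem}

\begin{proof}
Let $t'$ be a complicial stratification, and let $x'$ be $k$-complicial for~$t'$ with $k\geq 1$. We show that $x'\in t$ by induction on the dimension of~$x'$. The proper faces containing $k$ and its neighbours are complicial for~$t'$ at a vertex other than their first, so they belong to~$t$ by induction. The horn~$\lambda$ of index~$k$ in~$x'$ is therefore admissible for both stratifications. Let $x$ be a $t$-thin filler. By Proposition~\ref{P3.6}(4), $x'\equiv x\cdot u$ with respect to~$t$ for some~$u$. By Proposition~\ref{P6.1}, $u$~is an equivalence, so $u\in t$ by completeness. By Proposition~\ref{P3.6}(3), $x'\in t$.

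This applies in particular to the $t'$-thin edges, which are $1$-complicial. Theorem~\ref{T4.3} now gives $t'\subseteq t$. The last statement follows from Proposition~\ref{P3.9}.
\end{proof}

The theorem does not assert that an arbitrary complicial stratification can be enlarged to a complete one, and we do not consider that question here. In infinite dimensions, saturation alone does not give uniqueness.

\begin{example} \label{E6.3}
Let $C$ be the strict $\omega$-category constructed from two objects by freely adjoining, for $m=1,2,\ldots$ in turn, an $m$-cell for each ordered pair of parallel $(m-1)$-cells. Since $\Or_m$~is obtained from its boundary by freely adjoining its top cell, every map $\d\Delta^m\to NC$ extends over~$\Delta^m$. So $NC$ is a Kan complex, and the set of all simplices of positive dimension is a saturated complicial stratification.

There is a second, strictly smaller, complicial stratification, in which an $m$-simplex is thin when it takes the top cell of~$\Or_m$ to an identity \cite{V1,V2}. It is also saturated. To see this, let $\ell(x)$ count the generating $m$-cells in the image of the top cell under an $m$-simplex~$x$. Then $x$~is thin if and only if $\ell(x)=0$, and a thin simplex~$y$ of dimension at least~$2$ satisfies $\sum_i(-1)^i\ell(\d_i y)=0$. In the situation of Definition~\ref{D2.2}, fix a set of vertices outside~$B$, and let $\ell_{ij}$ be the value of~$\ell$ on the face spanned by this set together with $a+i$ and $a+j$. The equation gives $\ell_{ik}=\ell_{ij}+\ell_{jk}$ for $i<j<k$. Since $\ell_{02}=\ell_{13}=0$, all the $\ell_{ij}$ vanish.
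\end{example}

\section{Universal simplices} \label{S7}

Theorem~\ref{T6.2} characterises the thin simplices as those belonging to some complicial stratification. For finite~$n$ we now give a direct description.

Let $x$ be an $m$-simplex in any simplicial set~$X$, and let $1\leq k\leq m$. A \emph{$k$-factorisation of~$y$ through~$x$} is an $(m+1)$-simplex~$z$ such that
$$\d_{k-1}z=x,\quad\d_k z=y,\quad\d_i z=\d_i\e_{k-1}x\ \ (i\neq k-1,k,k+1).$$
Equivalently, it is an edge $y\to x$ of~$Y_\lambda$, where $\lambda$~is the horn of index~$k$ in~$x$. The witnesses of Definition~\ref{D3.5} are the thin factorisations.

\begin{definition} \label{D7.1}
Fix $n\geq 0$. We define \emph{$k$-universal} $m$-simplices, for $1\leq k\leq m$, by downward recursion on~$m$. If $m>n+1$, then every $m$-simplex is $k$-universal. If $m\leq n+1$, then $x$~is $k$-universal when the following conditions hold.

(U1) Every simplex with the same horn of index~$k$ as~$x$ has a $k$-universal $k$-factorisation through~$x$.

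(U2) Every $k$-universal $k$-factorisation through~$x$ is $(k+1)$-universal.

A simplex is \emph{hereditarily $k$-universal} if each face containing $k$ and its neighbours is universal at the vertex corresponding to~$k$. We write $\tau_n(X)$ for the smallest stratification which satisfies (C2) and contains the hereditarily $k$-universal simplices for all~$k$.
\end{definition}

This definition refers only to the simplicial set~$X$.

\begin{proposition} \label{P7.2}
Let $X$ have a saturated $n$-trivial complicial stratification, and let $1\leq k\leq m$.

\textup{(1)} If $m\leq n+1$, if $x$ and~$y$ are $k$-universal $m$-simplices with the same horn of index~$k$, and if $y\equiv x\cdot u$, then $u$~is thin.

\textup{(2)} A filler of an admissible horn of dimension~$m$ and index~$k$ is thin if and only if it is $k$-universal.
\end{proposition}

\begin{proof}
Both statements are trivial for $m>n+1$, and we use downward induction on~$m$. Let $m\leq n+1$. By Proposition~\ref{P3.6}(1) and the inductive hypothesis, an $l$-factorisation of dimension greater than~$m$ is $l$-universal if and only if it is thin.

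(1) If $m=n+1$ then $u$~is thin because of its dimension, so let $m\leq n$. By (U1) for~$y$, we have $x\equiv y\cdot v$ for some~$v$. Hence $x\equiv x\cdot(uv)$; let $z$ be a witness. Both $z$ and $\e_{k-1}x$ are thin $k$-factorisations of~$x$ through itself. They are $(k+1)$-universal by (U2), and they have the same horn of index $k+1$. By (U1) for $\e_{k-1}x$, there is a cell~$\theta$ such that $z\equiv(\e_{k-1}x)\cdot\theta$ relative to this horn. By the inductive hypothesis $\theta$~is thin, so it is a link between its ends
$$\d_{k+1}z=uv,\qquad\d_{k+1}\e_{k-1}x=\e_{k-1}\d_k x.$$
Therefore $uv$ is thin. Interchanging $x$ and~$y$ shows that $vu$ is thin, and $u$~is thin by Lemma~\ref{L3.8}.

(2) A thin filler~$x$ satisfies (U1) by Proposition~\ref{P3.6}(4). By the same proposition, a thin $k$-factorisation through~$x$ is $(k+1)$-complicial. It is then $(k+1)$-universal by induction, so $x$~satisfies (U2).

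Conversely, let $y$ be a $k$-universal filler, and choose a thin filler~$x$. We have just seen that $x$~is $k$-universal, and $y\equiv x\cdot u$ for some~$u$. By~(1), $u$~is thin, so $y$~is thin by Proposition~\ref{P3.6}(3).
\end{proof}

\begin{theorem} \label{T7.3}
If $t$~is a saturated $n$-trivial complicial stratification of~$X$, then $t=\tau_n(X)$. For $k\geq 1$, the $k$-complicial simplices are precisely the hereditarily $k$-universal simplices.
\end{theorem}

\begin{proof}
The second statement follows from Proposition~\ref{P7.2}(2) by induction on dimension. Since $t$~satisfies (C2), it follows that $\tau_n(X)\subseteq t$. Theorem~\ref{T4.3} gives the reverse inclusion.
\end{proof}

\begin{remark} \label{R7.4}
By Proposition~\ref{P4.2}, an $m$-simplex is thin if and only if it is joined to a $1$-complicial simplex by fewer than $m(m+1)/2$ links. A simplex is $0$-complicial if and only if its faces containing $0$ and~$1$ are $1$-complicial. Thinness in each dimension is therefore defined by a first-order formula in the face and degeneracy operations. Substituting these formulae into Definitions \ref{D2.1} and~\ref{D2.2} gives first-order axioms for $(\infty,n)$-categories in the language of simplicial sets.
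\end{remark}

\section{Consequences for nerves} \label{S8}

In this section an \emph{$(\infty,n)$-category} is a saturated $n$-trivial complicial set. We use the following theorem \cite{V2,OR}: stratified sets carry a cartesian closed model structure in which the cofibrations are the monomorphisms, the fibrant objects are the $(\infty,n)$-categories, and the inclusions expressing (C1) and (C2) are weak equivalences.

First we show that the underlying simplicial sets detect equivalence.

\begin{proposition} \label{P8.1}
Let $X$ and~$Y$ be $(\infty,n)$-categories. If $p\colon R\to X$ and $q\colon R\to Y$ are trivial fibrations of simplicial sets, then $pz$ is thin if and only if $qz$ is thin. Such a pair of maps exists if and only if $X$ and~$Y$ are weakly equivalent.
\end{proposition}

\begin{proof}
Pull back the stratification of~$X$ along~$p$. Axiom~(C2), saturation and $n$-triviality are inherited along any map. For (C1), fill the image of the horn in~$X$ and lift the filler. Thus $R$~becomes an $(\infty,n)$-category. The same applies to~$q$, and the two stratifications of~$R$ agree by Theorem~\ref{T6.2}. With this stratification, $p$ and~$q$ have the lifting property for all monomorphisms of stratified sets, so they are weak equivalences.

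Conversely, weakly equivalent fibrant and cofibrant objects are joined by a span of trivial fibrations in the model structure, and their underlying simplicial maps are trivial fibrations.
\end{proof}

For a simplicial set~$K$, let $K^\sharp$ be $K$ with every simplex of positive dimension thin. The functor $K\mapsto K^\sharp$ preserves colimits, finite products and monomorphisms. It takes a horn inclusion to a composite of pushouts of the inclusions for (C1) and (C2). The model structure is therefore simplicial, with
$$\Map(X,Y)_q=\Hom(X\times(\Delta^q)^\sharp,Y).$$
Let $\Delta[m]$ be $\Delta^m$ with only the degenerate simplices thin, and for $m\geq 1$ let $\Delta[m]_t$ have the top simplex thin as well. By a theorem of Maehara~\cite{M}, $\Delta[m]$ is weakly equivalent to the nerve of~$\Or_m$. The \emph{Street nerve} of an $(\infty,n)$-category~$X$ is thus the Reedy fibrant simplicial space
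$$(\N X)_m=\Map(\Delta[m],X).$$

\begin{theorem} \label{T8.2}
For $(\infty,n)$-categories $X$ and~$Y$, the map
$$\Map(X,Y)\to\Map(\N X,\N Y)$$
is a weak equivalence onto a union of components, and this union contains every levelwise weak equivalence $\N X\to\N Y$. Hence $\N$~identifies the $\infty$-category of $(\infty,n)$-categories with a replete subcategory of the $\infty$-category of simplicial spaces.
\end{theorem}

\begin{proof}
The map $\Map(\Delta[m]_t,X)\to(\N X)_m$ is an injective Kan fibration, so its image is a union of components, which we call thin. The maps preserving thin components form a union of components~$M$ of $\Map(\N X,\N Y)$.

The $q$th row of~$\N X$, stratified by the thin components, is the exponential $X^{(\Delta^q)^\sharp}$. Let $D$ be the realisation of this simplicial object in stratified sets. By adjunction, $M=\Map(D,Y)$. Since $X$~is fibrant, the maps $X\to X^{(\Delta^q)^\sharp}$ are weak equivalences. Every simplicial object in stratified sets is Reedy cofibrant, since its latching maps are injective. So $X\to D$ is a weak equivalence, and hence so is $M\to\Map(X,Y)$. The latter map is left inverse to $\Map(X,Y)\to M$, which proves the first assertion.

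Let $f\colon\N X\to\N Y$ be a levelwise weak equivalence. Since its source and target are Reedy fibrant, the mapping path construction gives Reedy trivial fibrations $p\colon R\to\N X$ and $q\colon R\to\N Y$, with a section~$i$ of~$p$ such that $f=qi$. On the zeroth rows, $p$ and~$q$ are trivial fibrations of simplicial sets with targets $X$ and~$Y$. By Proposition~\ref{P8.1}, $f$~preserves thinness on the zeroth row. Every component of $(\N X)_m$ meets this row, so $f\in M$.

The same argument applies to a homotopy inverse of~$f$, so $f$~is induced, up to homotopy, by an equivalence $X\to Y$.
\end{proof}

Finally we return to strict $\omega$-categories. The \emph{identity stratification} of~$NC$ consists of the simplices taking the top cell of the oriental to an identity. It is complicial, its thin edges are degenerate, its admissible inner horns have unique thin fillers, and it makes the nerve a fully faithful functor into stratified sets \cite{V1,V2}. Loubaton~\cite{Lo1} has shown that the simplices taking the top cell to a weakly invertible cell form a saturated complicial stratification.

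\begin{theorem} \label{T8.3}
Let $C$ be a strict $n$-category, let $D$ be a strict $\omega$-category, and let $f\colon ND\to NC$ be an isomorphism of simplicial sets. Then $f$~preserves simplices with weakly invertible top cell. If the only invertible cells of~$C$ are identities, then $f$~is induced by a unique isomorphism $D\to C$.
\end{theorem}

\begin{proof}
Loubaton's stratification of~$NC$ is saturated and $n$-trivial, so the first statement follows from Proposition~\ref{P3.9} and Theorem~\ref{T6.2}.

For the second statement, identify the nerves by means of~$f$, and let $t_C$ and~$t_D$ be the identity stratifications. By downward induction on dimension, the weakly invertible cells of~$C$ are identities. Hence $t_D\subseteq t_C$. Let $x$ be complicial for~$t_C$ at an inner vertex. By induction on dimension, its horn at that vertex is admissible for~$t_D$. This horn has a $t_D$-thin filler, which equals~$x$ by the uniqueness of $t_C$-thin fillers. Theorem~\ref{T4.3} gives $t_C\subseteq t_D$, and full faithfulness gives the result.
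\end{proof}

The hypothesis of the second statement holds for the orientals. In particular, the wedge operations of~\cite{Ste1} on the nerve of an oriental are already determined by its faces and degeneracies.

\end{document}
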